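\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Threshold for Spin-Glass Order on Migdal--Kadanoff Hierarchical Lattices with Large Scale Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the onset of spin-glass order on Migdal--Kadanoff hierarchical lattices with branching number $s$ and large scale factor $b$. For every symmetric coupling distribution and either parity of $s$, order is absent at all positive temperatures if $s\le(1-\eps)b^2/\pi$. If $s\ge(1+\eps)b^2/\pi$ and the distribution has no atom at zero, the system orders at low temperature. The lower critical dimension is therefore $3-[\log\pi+o(1)]/\log b$ for all such distributions. The earlier no-order criterion of Okuyama and Ohzeki needs discrete couplings and even $s$, and for binary couplings it reaches only $s=O(b^2/\log^2b)$. Our main step is to show that renormalization amplifies thermal noise until the discreteness of the couplings is erased. At zero temperature the discreteness survives, and binary couplings with even $s$ have a second sharp threshold, $s\simeq0.272\,b^2$. Between the two thresholds there is order at zero temperature only.
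\end{abstract}
\maketitle

\paragraph*{Introduction---}
The Parisi formula for the mean-field spin glass has been a theorem for twenty years~\cite{Guerra,Talagrand}. Short-range models have no comparable theory. Their lower critical dimension is believed to be close to $2.5$~\cite{FPV,Boettcher}, but this has never been proved.

Migdal--Kadanoff (MK) hierarchical lattices~\cite{Migdal,Kadanoff} offer a test case in which the real-space renormalization group (RG) is exact. A lattice with scale factor $b$ and branching number $s$ has dimension $d=1+\log s/\log b$. Numerical work at $b=3$ gives a lower critical dimension of $2.52$~\cite{DTB}, whereas a scaling argument at large $b$ predicts a threshold $s\propto b^2$~\cite{Boettcher}. For $b=2$ and couplings with a bounded density, Collet and Eckmann proved low-temperature order for very large $s$~\cite{CE}. Pei recently proved it for all $s\ge4$ and, with computer assistance, for Gaussian couplings at $s=3$~\cite{Pei}.

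The closest work to ours is that of Okuyama and Ohzeki~\cite{OO}. They noticed that, for binary couplings and even $s$, one RG step cancels a bond with positive probability. A comparison with percolation then excludes order for $s$ up to a constant times $b^2/\log^2b$, and hence in dimensions approaching three. They left open odd $s$, continuous distributions, and the even values of $s$ beyond their criterion.

In this Letter, we determine the threshold to leading order in $b$ and thereby address all three cases. The threshold is $s=b^2/\pi$ for every symmetric distribution without an atom at zero, and we prove both sides of it. We also give an explicit no-order condition, $s\le b^2/200$, which involves no asymptotics. Finally, we find the zero-temperature threshold of the model of Ref.~\cite{OO} and show that it is strictly lower than $b^2/\pi$.

\paragraph*{Absence of spin-glass order for all symmetric couplings---}
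Generation $0$ of the lattice is one bond joining the endpoints $A$ and $B$. To pass to the next generation, substitute $s$ parallel chains of $b$ bonds for every bond. At generation $n$ the endpoints are at distance $r_n=b^n$. The Hamiltonian is $H_n=-\sum_{(ij)}J_{ij}\sigma_i\sigma_j$ with $\sigma_i=\pm1$ and free endpoints. The couplings are independent copies of a symmetric real random variable $J$, on which no moment condition is imposed. They are called binary if $J=\pm1$.

As in Ref.~\cite{OO}, order is measured by the endpoint correlation
\begin{equation}
g_n=\E\big[\langle\sigma_A\sigma_B\rangle_n^2\big].
\end{equation}
Stiffness is measured by the free-energy difference $\Delta F_n$ between parallel and antiparallel endpoints, or by the ground-state energy difference $\Delta E_n$. We write $\lambda=s/b^2$.

Let $X_n$ be the dimensionless effective coupling between the endpoints, so that $\langle\sigma_A\sigma_B\rangle_n=\tanh X_n$ and $\Delta F_n=-2X_n/\beta$. Starting from $X_0=\beta J$, the exact RG equations are
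\begin{equation}
Z_n=G(X_n^{(1)},\dots,X_n^{(b)}),\quad
X_{n+1}=\sum_{\alpha=1}^sZ_n^{(\alpha)},\label{rg}
\end{equation}
where superscripts label independent copies and
\begin{equation}
G(x_1,\dots,x_b)=\tanh^{-1}\prod_{k=1}^b\tanh x_k .
\end{equation}
At zero temperature, $G$ is replaced by $G_0=(\prod_k\operatorname{sgn}x_k)\min_k|x_k|$. We denote the resulting variables by $X_n^0$ and $Z_n^0$, with $X_0^0=J$. Then $\Delta E_n=-2X_n^0$.

The constant $1/\pi$ can be guessed from a Gaussian approximation of the type used by Southern and Young~\cite{SY}. If $Z_n$ has variance $m^2$ and $X_{n+1}$ is Gaussian, the weakest of $b$ bonds is nearly exponential, with second moment $\pi\lambda m^2$. The central limit theorem does not justify this calculation. The weakest bond probes $X_{n+1}$ on the scale of a single summand, where discreteness remains visible. Theorem~3 will show that the calculation can in fact give the wrong threshold.

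Positive temperature removes this obstacle. Unlike $G_0$, the function $G$ depends on all its arguments, and so it produces distinct couplings that lie very close together. We measure this noise by exchangeable pairs, a form of the Bernoulli-part method of probability theory~\cite{AGKW,SW}. We show that the noise at least doubles at each step until it is of order one, provided the scale of the couplings does not drop. A large drop supplies the required noise directly. In either case the Gaussian calculation eventually becomes a valid upper bound. The idea that entropic fluctuations destabilize discrete couplings comes from numerical and scaling studies~\cite{JR,JK}. The End Matter turns this mechanism into a proof of the following result.

\begin{theorem}
Let $J$ be symmetric and $0<\beta<\infty$. Assume either

(a) $s\le b^2/200$, or

(b) $s\le(1-\eps)b^2/\pi$ and $b\ge b_0(\eps)$, where $0<\eps<1$ and $b_0$ depends on $\eps$ only.

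\noindent Then there are $C,c>0$, independent of $n$, such that
\begin{equation}
g_n+\E\min(|\Delta F_n|,1)\le Ce^{-cr_n}.
\end{equation}
\end{theorem}

The size of $b$ required in (b) is the same for all distributions and all temperatures. The theorem covers odd $s$, Gaussian couplings and arbitrarily heavy tails.

\paragraph*{Spin-glass order above the threshold---}
To prove order, we must prevent the effective coupling from accumulating near zero. Collet and Eckmann~\cite{CE} and Pei~\cite{Pei} do so by bounding its density. Discrete couplings have no density, so we use concentration functions and the antichain method of Littlewood--Offord theory~\cite{Erdos,LR,Jus}. We first show that the largest atom of $X_n^0$ shrinks under iteration. Once it is small, the same method controls intervals, and this control is stable at low temperature.

\begin{theorem}
Let $\eps>0$, $b\ge b_0(\eps)$ and $s\ge(1+\eps)b^2/\pi$. For every symmetric $J$ with $\Pr[J=0]=0$, there are $\beta_0<\infty$ and $\theta>0$ such that, for all finite $\beta\ge\beta_0$,
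\begin{equation}
\lim_{n\to\infty}g_n=1,\qquad
\lim_{n\to\infty}\Pr\big[|\Delta F_n|\ge r_n^\theta\big]=1 .
\end{equation}
\end{theorem}

Theorems~1 and 2 place the onset of positive-temperature order at
\begin{equation}
d_{\rm lc}^{\rm MK}(b)=3-\frac{\log\pi+o(1)}{\log b},
\end{equation}
uniformly over these distributions. For comparison, the criterion of Ref.~\cite{OO} reaches $d=3-[2\log\log b+O(1)]/\log b$. Theorem~2 also shows that the three-dimensional lattices $s=b^2$ order for all large $b$, including with binary couplings.

\paragraph*{A second threshold at zero temperature---}
For binary couplings and even $s$, the variable $X_n^0/2$ is an integer for $n\ge1$. Suppose that each integer near zero has probability close to $a/b$. As $b\to\infty$, one RG step replaces $a$ by
\begin{equation}
\Phi_\lambda(a)=\sqrt{\frac{\sinh a\,\tanh a}{\pi\lambda}} .
\end{equation}
This map has a positive fixed point exactly when $\lambda$ is at least
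\begin{equation}
\lambda_0=\min_{a>0}\frac{\sinh a\,\tanh a}{\pi a^2}\simeq0.272<\frac1\pi .\label{l0}
\end{equation}
For $\lambda<\lambda_0$ the parameter $a$ diverges, and vanishing bonds take over.

\begin{theorem}
Let $\eps>0$ and $b\ge b_0(\eps)$.

(a) For binary couplings and even $s\le(\lambda_0-\eps)b^2$, there are $C,c>0$ such that
\begin{equation}
\lim_{\beta\to\infty}g_n+\Pr[\Delta E_n\ne0]\le Ce^{-cr_n}.
\end{equation}

(b) For $s\ge(\lambda_0+\eps)b^2$ and every symmetric $J$ with $\Pr[J=0]=0$, we have $\Pr[\Delta E_n=0]\le2/b$ for all $n\ge1$. Hence $\lim_{\beta\to\infty}g_n\ge1-2/b$.
\end{theorem}

Thus, for fixed $\lambda\in(\lambda_0,1/\pi)$ and large $b$, the binary model with even $s$ is ordered at zero temperature and at no other. A similar separation of thresholds has been observed numerically in diluted spin glasses~\cite{JR}. Here both thresholds are explicit.

\paragraph*{Scope and limitations---}
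The exclusion of an atom at zero in Theorem~2 is needed. If $s\Pr[J\ne0]^{b-1}<1$, Eq.~\eqref{pn} below rules out order. The parity condition in Theorem~3(a) is needed as well: for binary couplings and odd $s$, $X_n^0$ is an odd integer and never vanishes.

We have not computed $b_0(\eps)$, and the theorems leave windows of width $o(b^2)$ around the two thresholds undecided. For small lattices, such as $s=b=2$, the criterion of Ref.~\cite{OO} covers cases that ours does not. All our statements concern the endpoint correlation and the endpoint stiffness.

\paragraph*{Conclusions---}
On MK lattices with large scale factor, positive-temperature spin-glass order sets in at $s=[1+o(1)]b^2/\pi$ for every symmetric distribution without an atom at zero. This proves both sides of the scaling prediction of Ref.~\cite{Boettcher} and fixes its constant. The universality depends on thermal noise, and it fails at zero temperature. Natural next questions are the subleading terms of the threshold and whether the same universality holds at each fixed $b$.

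\section{End Matter}

\paragraph*{Preliminaries---}
Let $M_1\le M_2$ be the two smallest moduli among the arguments of $G$. Convexity of $\tanh^{-1}$ and the addition formula for $\tanh$ give
\begin{equation}
|G|\le M_1\tanh M_2,\qquad e^{-2|G|}\le\sum_ke^{-2|x_k|}.\label{G}
\end{equation}
In particular, $|G-G_0|\le\frac12\log b$.

Put $p_n=\E|\tanh X_n|$. Since $|\tanh|$ is subadditive,
\begin{equation}
p_{n+1}\le s\,\E|\tanh Z_n|=sp_n^b.\label{pn}
\end{equation}
As in Ref.~\cite{OO}, iteration gives $p_n\le Ce^{-cr_n}$ once $sp_N^{b-1}<1$ for some $N$. This bounds both terms in Theorem~1. For $s\le b^2$ and $b\ge15$, it therefore suffices to find one $n$ with
\begin{equation}
\E|\tanh Z_n|\le2b^{-4}.\label{goal}
\end{equation}

For use in Theorem~3, we prove Theorem~1 in a slightly wider setting. The symmetric variables $X_n,Z_n$ may equal $\pm\infty$, with $\Pr[|Z_n|=\infty]\to0$. We assume Eq.~\eqref{pn} and Eq.~\eqref{rg}, but require the sum rule only when all summands are finite. After discarding finitely many steps, $\Pr[|Z_n|=\infty]<b^{-6}/5$ for all $n$.

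\begin{lemma}
Let $X$ be a sum of $s$ independent copies of a symmetric $Z$, let $\E X^2\le\nu^2$, and let $x>0$. If $s$ is even, or if $\Pr[|Z|\le x]\ge4/5$, then
\begin{equation}
\Pr[|X|>x]\le\Big(1+\frac{x}{5\nu}\Big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be the sum of the first $2\lfloor s/2\rfloor$ copies. Its characteristic function obeys $\varphi_W(u)\ge(1-\nu^2u^2/2)_+$. Hence
\begin{align}
\Pr[|W|\le x]&\ge\E(1-|W|/x)_+\nonumber\\
&=\frac{x}{2\pi}\int\frac{\sin^2(ux/2)}{(ux/2)^2}\varphi_W(u)\,du\nonumber\\
&\ge\frac{x}{2\pi}\int\Big[1-u^2\Big(\frac{\nu^2}2+\frac{x^2}{12}\Big)\Big]_+du\nonumber\\
&\ge\frac{0.3\,x}{\sqrt{\nu^2+x^2/6}}.
\end{align}
For $|z|\le x$, symmetry shows that $\Pr[|W+z|\le x]$ is the mean of the two numbers $\Pr[|W|\le x\pm z]$. For either parity, with $r=x/\nu$, we obtain $\Pr[|X|\le x]\ge0.24r/\sqrt{1+2r^2/3}$. This is at least $r/(5+r)$ for $r\le1.2$. For $r\ge1.2$, Chebyshev's inequality suffices.
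\end{proof}

\paragraph*{Proof of Theorem 1(a)---}
Here $b\ge15$. Say that $Z\in\mathcal C(y)$ if
\begin{equation}
\Pr[|Z|>ty]\le t^{-3}/5\quad\text{for }1\le t\le b^2 .
\end{equation}
We have $Z_0\in\mathcal C(y)$ for large $y$.

Suppose $Z_n\in\mathcal C(y)$, and clip it at $\pm b^2y$. The clipped variable has second moment at most $1.4y^2$. Clipping affects $X_{n+1}$ with probability at most $10^{-3}b^{-4}$. Lemma~1 with $\nu^2=0.007b^2y^2$ gives, for $1\le t\le b^2$,
\begin{align}
\Pr[M_1>ty]&\le\big[(1+2.39t/b)^{-1}+10^{-3}b^{-4}\big]^b\nonumber\\
&\le1.001\,(1+2.39t/15)^{-15}\le t^{-3}/7 .
\end{align}
The last step uses $\max_{t>0}t^3(1+2.39t/15)^{-15}=(3/2.39)^3(4/5)^{12}<0.137$.

Also, $M_2\le b^4y$ with probability at least $0.99$. By Eq.~\eqref{G}, $|Z_{n+1}|>y\tanh(b^4y)$ has probability at most $1/7+0.01<0.95^3/5$. These two bounds show that $Z_{n+1}\in\mathcal C(y')$ with
\begin{equation}
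y'=y\max\{0.95,\tanh(b^4y)\}.
\end{equation}
The iterates of this map tend to zero. Thus $\limsup_n\E|\tanh Z_n|\le b^{-6}/5$, and Eq.~\eqref{goal} follows.

\paragraph*{Proof of Theorem 1(b)---}
By part (a), we may assume $1/200\le\lambda\le(1-\eps)/\pi$. Define the scale of $Z_n$ by
\begin{equation}
m_n=\inf\{m>0:\E\min(Z_n^2,b^4m^2)\le m^2\}<\infty .
\end{equation}
Then $\E|\tanh Z_n|\le m_n+b^{-4}$, so Eq.~\eqref{goal} holds once $m_n\le b^{-4}$. We may thus assume $m_n>0$.

Let $\bar Z_n$ be $Z_n$ clipped at $\pm b^2m_n$. By continuity, $\E\bar Z_n^2=m_n^2$. Clipping affects a sum of at most $s$ copies with probability at most $b^{-2}$.

\begin{lemma}
There is an absolute constant $K\ge1$ such that, for large $b$,
\begin{equation}
m_{n+1}\le\|\bar Z_{n+1}\|_4\le Km_n,\qquad m_{n+1}\le Km_n^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m_n$. For $3\le t\le b^3$ and $b\ge20$, Lemma~1 with $\nu=bm$ gives
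\begin{equation}
\Pr[|X_{n+1}|>tm]\le\frac1{1+t/5b}+\frac1{b^2}\le\frac1{1+t/10b}.\nonumber
\end{equation}
Split the $b$ bonds of a chain into two nearly equal groups. If $M_2>tm$, all bonds of one group exceed $tm$ in modulus. Therefore
\begin{equation}
\Pr[M_2>tm]\le2(1+t/180)^{-6},\quad3\le t\le b^3.\label{tail}
\end{equation}
It follows that $\|\min(M_2,b^3m)\|_4\le K_0m$ for an absolute $K_0\ge1$.

Take $b\ge K_0$. Since $|Z_{n+1}|\le M_2$, we get $m_{n+1}\le K_0m$, and then $\|\bar Z_{n+1}\|_4\le K_0m$. Since $|Z_{n+1}|\le M_2^2$, we also get $m_{n+1}\le K_0^2m^2$. Put $K=K_0^2$.
\end{proof}

We next define the noise at length $\ell>0$. Call an exchangeable pair $(Z,\tilde Z)$ with the marginal law of $Z_n$ \emph{admissible} if, whenever $Z\ne\tilde Z$,
\begin{equation}
|Z-\tilde Z|\le\ell,\qquad|Z|,|\tilde Z|\le\sqrt b\,m_n .
\end{equation}
Put $D=Z-\tilde Z$, with $D=0$ when the two agree. Let $V_n(\ell)$ be the supremum of $\E D^2/\ell^2$ over admissible pairs. We shall use that an exchangeable pair stays exchangeable if its second member is reset to the first outside an exchange-invariant event.

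\begin{lemma}[Amplification]
For each $\Lambda\ge1$ there is $c_1>0$ such that the following holds for all large $b$. If $\|\bar Z_n\|_4\le\Lambda m_n$, $m_n\ge1/\Lambda$, $m_{n+1}\ge m_n/\Lambda$ and $\ell\le\Lambda m_n$, then
\begin{equation}
V_{n+1}(\ell)\ge\min\{2V_n(\ell),c_1\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m_n$ and $X=X_{n+1}$. Fix an integer $k$, to be chosen last. The constants $C,L,L',c$ below depend only on $\Lambda$, while the required size of $b$ also depends on $k$.

Let $W$ be the sum of the last $s-k$ summands of $X$. Apply the Berry--Esseen theorem~\cite{Feller} to the clipped variables. Its error is $O(\Lambda^3/b)$, so for suitable $C$ and $L>\Lambda$,
\begin{align}
\Pr[X\in I]&\le C(1+|I|/m)/b,\label{up}\\
\Pr[|W+z|\le(L-\Lambda)m]&\ge1/b,\label{low}
\end{align}
for all bounded intervals $I$ and all $|z|\le b^{3/4}m$.

\emph{Parallel step.} Take an admissible pair with $\E D^2=v\ell^2$, and use independent copies of it for the first $k$ summands. Condition on $|Z^{(\alpha)}|\le\sqrt b\,m$ for all $\alpha\le k$. This event has probability at least $(1-1/b)^k\ge1/2$. The conditioning preserves independence and exchangeability and does not decrease $v$.

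Choose a set $\mathcal I\subset\{1,\dots,k\}$ from the moduli $|D_\alpha|$ as follows. If some $|D_\alpha|>\ell/4$, let $\mathcal I$ consist of the first such index. Otherwise, take the longest initial segment with $w=\sum_{\mathcal I}D_\alpha^2\le\ell^2/8$. In this second case $w\ge\min(\sum_{\alpha\le k}D_\alpha^2,\ell^2/16)$.

Put $S=\sum_{\mathcal I}D_\alpha$. Given the moduli, the signs are independent and uniform. The conditional mean of $S^21_{|S|\le\ell}$ is at least $\ell^2/16$ in the first case. In the second case it is at least $w-3w^2/\ell^2\ge w/2$, by the inequality $S^21_{|S|\le\ell}\ge S^2-S^4/\ell^2$. Hence
\begin{align}
\ell^{-2}\E[S^2;|S|\le\ell]&\ge\tfrac1{32}\E\big[1-e^{-\sum_\alpha D_\alpha^2/\ell^2}\big]\nonumber\\
&\ge\tfrac1{32}(1-e^{-kv/2})\ge\tfrac1{96}\min(kv,1).\nonumber
\end{align}

Obtain $\tilde X$ from $X$ by exchanging the pairs indexed by $\mathcal I$. Reset $\tilde X=X$ unless the conditioning event holds, all summands are finite, $|S|\le\ell$, and $|X|,|\tilde X|\le Lm$. The pair $(X,\tilde X)$ is exchangeable. Since $W$ is independent of the first $k$ pairs, Eq.~\eqref{low} gives
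\begin{equation}
b\,\E(X-\tilde X)^2\ge\ell^2\min(kv,1)/192.\label{par}
\end{equation}

\emph{Series step.} Take $b$ independent copies $(X_j,\tilde X_j)$ of this pair. Let $R_j$ be the modulus of $G$ evaluated on the $b-1$ variables $X_i$ with $i\ne j$. We claim that $\Pr[R_j>Lm]\ge c>0$.

By Eq.~\eqref{up}, for any fixed $L'$ these $b-1$ moduli all exceed $L'm$ with probability bounded below. Conditionally on that event, summing Eq.~\eqref{up} over intervals of length $m$ gives
\begin{equation}
\E\sum_{i\ne j}e^{-2|X_i|}\le\frac{8Ce^{-2L'm}}{1-e^{-2m}}\le\frac14e^{-2Lm}.
\end{equation}
The last inequality holds for large $L'$ because $m\ge1/\Lambda$. Markov's inequality and Eq.~\eqref{G} prove the claim.

The events $\mathcal E_j=\{X_j\ne\tilde X_j,\ R_j>Lm\}$ are disjoint and exchange invariant, and on $\mathcal E_j$ all other pairs agree. For $|x|\le Lm<R$, the derivative of $\tanh^{-1}(\tanh x\tanh R)$ is
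\begin{equation}
\tfrac12[\tanh(R+x)+\tanh(R-x)]\in[\tfrac12\tanh(L/\Lambda),1].\nonumber
\end{equation}
Apply $G$ to the $X_j$ and to the $\tilde X_j$, and reset the resulting pair outside $\bigcup_j\mathcal E_j$. This pair is admissible for $Z_{n+1}$, since $Lm\le\sqrt b\,m_{n+1}$ for large $b$.

Now sum over the $b$ events, using the independence of $R_j$ from $(X_j,\tilde X_j)$ and Eq.~\eqref{par}. We get $V_{n+1}(\ell)\ge c_1\min(kv,1)$ with $c_1$ independent of $k$. Choose $k\ge2/c_1$ and take the supremum over $v$.
\end{proof}

\begin{lemma}[Contraction]
Fix $\Lambda\ge1$ and $c_2>0$, and let $b$ be large in terms of $\eps,\Lambda,c_2$. If $\|\bar Z_n\|_4\le\Lambda m_n$, $m_n/\Lambda\le\ell\le\eps m_n/20$ and $V_n(\ell)\ge c_2$, then $m_{n+1}\le(1-\eps/4)m_n$.
\end{lemma}

\begin{proof}
We use only $|Z_{n+1}|\le M_1$, so we may rescale to $m_n=1$. Let $\varphi$ be the characteristic function of $\bar Z_n$. For every admissible pair and $|u|\le\pi/\ell$,
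\begin{equation}
|\varphi(u)|\le\E\cos(uD/2)\le1-u^2\E D^2/\pi^2 .
\end{equation}
Hence $|\varphi(u)|\le e^{-cu^2}$ on this range, with $0<c\le1/2$ depending only on $c_2$ and $\Lambda$. Symmetry and the fourth moment give $|\varphi(u)-e^{-u^2/2}|\le\Lambda^4u^4$. Therefore
\begin{equation}
|\varphi(u)^s-e^{-su^2/2}|\le s\Lambda^4u^4e^{-(s-1)cu^2}.
\end{equation}

Esseen's smoothing inequality~\cite{Feller} bounds the distance between the distribution function of the clipped sum and that of $N(0,s)$ by
\begin{equation}
\frac1\pi\int_{-\pi/\ell}^{\pi/\ell}\frac{|\varphi(u)^s-e^{-su^2/2}|}{|u|}du+\frac{24\ell}{\pi^2\sqrt{2\pi s}} .
\end{equation}
The integral is $O(1/s)$. Uniformly for bounded $x\ge0$, we conclude that
\begin{equation}
b\Pr[|X_{n+1}|\le x]\ge\frac{2x-5\ell}{\sqrt{2\pi\lambda}}-o(1).
\end{equation}
Thus $\Pr[M_1>x]\le\Pr[\eps/8+Y>x]+o(1)$, where $Y$ is exponential with $\E Y^2=1-\eps$. Equation~\eqref{tail} controls large $x$, so
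\begin{equation}
\|\min(M_1,b^3)\|_2\le\eps/8+\sqrt{1-\eps}+o(1)\le1-\eps/4 .\nonumber
\end{equation}
The definition of $m_{n+1}$ completes the proof.
\end{proof}

We now combine the lemmas. If some $m_n\le1/(2K)$, Lemma~2 gives $m_n\to0$ and we are done. Suppose instead that $m_n>1/(2K)$ for all $n$. Fix
\begin{equation}
\eta=\frac{\eps}{120K^4},\quad\Lambda=\frac K\eta,\quad c_2=\min\Big(c_1,\frac2{9K^6}\Big).
\end{equation}
These constants, and hence the required size of $b$, depend only on $\eps$.

Consider a level $M$ and times $N<n$ such that $m_j\le M$ for $N\le j\le n$ and $m_{n+1}\ge M/2$. Put $\ell=3K^3\eta M=\eps M/(40K)$. Call $j$ \emph{high} if $m_j\ge\eta M$, and \emph{low} otherwise.

Lemma~2 gives $\|\bar Z_j\|_4\le KM\le\Lambda m_j$ at every high $j\in(N,n]$. Therefore Lemma~3 applies whenever $j$ and $j+1$ are both high and lie in $(N,n]$. Moreover, $m_n\ge M/(2K)$, so $n$ is high and $m_n/\Lambda\le\ell\le\eps m_n/20$. Lemma~4 yields the implication
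\begin{equation}
V_n(\ell)\ge c_2\ \Longrightarrow\ m_{n+1}\le(1-\eps/4)M.\label{imp}
\end{equation}

Its hypothesis holds if $[N,n)$ contains a low time. To see this, let $j$ be the last one and put $m=m_{j+1}\in[\eta M,K\eta M]$. Then $\|\bar Z_{j+1}\|_4\le Km$ and $3K^2m\le\ell\le3K^3m$. Set $\tilde Z=-Z$ on $|Z|\le\ell/2$, and $\tilde Z=Z$ elsewhere. This pair is admissible, and
\begin{equation}
\E D^2\ge4(m^2-4K^4m^4/\ell^2)\ge2m^2 .
\end{equation}
Thus $V_{j+1}(\ell)\ge c_2$, and Lemma~3 carries this bound to time $n$.

If $(m_n)$ is unbounded, take $N=0$ and a record value $M=m_{n+1}>m_0/\eta$. Time $0$ is then low, and Eq.~\eqref{imp} gives a contradiction.

If $(m_n)$ is bounded, put $M=(1+\eps/8)\limsup_nm_n$ and choose $N$ with $m_j\le M$ for all $j\ge N$. Infinitely many $n$ satisfy $m_{n+1}>(1-\eps/4)M$. By the preceding argument, no time $j\ge N$ is low. Lemma~3 then applies at every $j>N$. A single $j>N$ with $V_j(\ell)>0$ will therefore give $V_n(\ell)\ge c_2$ for all large $n$, contradicting Eq.~\eqref{imp}.

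Positive temperature provides such a $j$. The fourth-moment bound shows that the support of $Z_{N+1}$ contains some $z\in(0,2\Lambda^2m_{N+1}]$. The support of $X_{N+2}$ then contains $x$ and $x+2z$, where $x=z$ for odd $s$ and $x=2z$ for even $s$. Hence the support of $Z_{N+2}$ contains the distinct points
\begin{equation}
G(x,x,\dots,x),\qquad G(x+2z,x,\dots,x).
\end{equation}
Both are positive and at most $2z<\sqrt b\,m_{N+2}$.

Write $G=\tanh^{-1}e^{-u}$ with $u=-\sum_k\log\tanh x_k$. The two values of $u$ have ratio at most $b/(b-1)$, and $|dG/d\log u|=u/(2\sinh u)\le1/2$. The two points therefore differ by at most $1/b$, whereas $\ell\ge\eps/(80K^2)>1/b$. Exchanging a small amount of mass between their neighborhoods gives $V_{N+2}(\ell)>0$. This proves Theorem~1.

\paragraph*{Proof of Theorem 2---}
Let $Q_\ell(X)=\sup_x\Pr[x\le X<x+\ell]$ for $\ell>0$, and $Q_0(X)=\sup_x\Pr[X=x]$. A finite set is \emph{$\ell$-separated} if distinct points of it are at distance at least $\ell$. The following lemma uses the classical antichain method~\cite{Erdos,LR,Jus}.

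\begin{lemma}
Let the law of $Z$ be a mixture of uniform laws on $\ell$-separated sets of random size $\kappa\le H$, where $\ell\ge0$. Put $v=\E(\kappa^2-1)/12$, and assume $v\ge H^2/\Lambda$ and $\E\kappa^{-1}\le\Lambda/H$. Then the sum $X$ of $s$ independent copies satisfies
\begin{equation}
Q_\ell(X)\le\frac{1+o(1)}{\sqrt{2\pi sv}}\qquad(s\to\infty),
\end{equation}
where the error depends only on $s$ and $\Lambda$.
\end{lemma}

\begin{proof}
Condition on the $s$ sets. The tuples whose sum lies in a given window (or equals a given point, if $\ell=0$) form an antichain in a product of chains. No such antichain is larger than the largest rank level~\cite{BTK}. Fourier inversion and averaging give
\begin{equation}
Q_\ell(X)\le\frac1{2\pi}\int_{-\pi}^\pi\psi(u)^sdu,\quad
\psi(u)=\E\Big|\frac{\sin(\kappa u/2)}{\kappa\sin(u/2)}\Big|.\nonumber
\end{equation}
The modulus inside the expectation is at most $\pi/(\kappa|u|)$. When $\kappa|u|\le2\pi$, the product formula for the sine also bounds it by $e^{-(\kappa^2-1)u^2/24}$.

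Fix $0<\delta<1$. For $|u|\le\delta/H$, we get $\psi(u)\le e^{-(1-\delta^2)vu^2/2}$. This range contributes at most $[2\pi sv(1-\delta^2)]^{-1/2}$. On the remaining range, $\psi(u)\le1-\delta^2/(4\Lambda)$ and $\psi(u)\le\pi\Lambda/(H|u|)$. Use the second bound for two of the $s$ factors and the first for the others. The contribution is then $H^{-1}$ times a quantity exponentially small in $s$, which is negligible because $v\le H^2$. Finally, let $\delta\to0$.
\end{proof}

The antichain bound with $\kappa=2$ is Erd\H os's inequality~\cite{Erdos}. If $\Pr[J=0]=0$, it gives
\begin{equation}
bQ_0(X_1^0)\le b\binom{s}{\lfloor s/2\rfloor}2^{-s}\le\sqrt{\frac2{\pi\lambda}}.\label{start}
\end{equation}

\begin{lemma}
Let $X'$ be obtained from a symmetric $X$ by one zero-temperature RG step. For each $\delta>0$ there is $a_0\in(0,1)$ such that, for large $b$ and all $\lambda\ge1/4$, the following hold.

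(i) If $\ell>0$ and $bQ_\ell(X)<a\le a_0$, then $bQ_\ell(X')<(1+\delta)a/\sqrt{\pi\lambda}$.

(ii) If $bQ_0(X)\le a$ with $a_0\le a\le2$, then $bQ_0(X')\le(1+\delta)a/\sqrt{\pi\lambda}$. If also $a\ge\log2$, then $bQ_0(X')\le(1+\delta)\Phi_\lambda(a)$.
\end{lemma}

\begin{proof}
Let $Z$ be the coupling of one chain. A uniform law on a finite set is a mixture of uniform laws on its subsets of any smaller size, so we are free to decrease $\kappa$.

(i) We condition on the second-weakest bond, in analogy with the argument for densities in Ref.~\cite{Pei}. Write $X=\tau(U)$, with $\tau$ the quantile function and $U$ uniform on $(-\frac12,\frac12)$. The hypothesis implies $\tau(u+a/b)\ge\tau(u)+\ell$.

By symmetry, $Z$ has the law of $\tau(U_*)$, where $U_*$ has the least modulus among $b$ copies of $U$. Given the second-smallest modulus $\omega/2$, the variable $U_*$ is uniform on an interval of length $\omega$. Partition this interval into residue classes modulo $a/b$. Their images under $\tau$ are $\ell$-separated, so we may take
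\begin{equation}
\kappa=\min\{H,\max(1,\lfloor b\omega/a\rfloor)\},\qquad H=\lfloor L/a\rfloor,\nonumber
\end{equation}
with a large constant $L$.

Here $\omega$ is the second smallest of $b$ uniform variables on $(0,1)$. Thus $\E(b\omega)^{-1}=1$, and $b\omega$ converges to the law with density $xe^{-x}$, whose second moment is $6$. We have $\E\kappa^{-1}\le(1+2L)/H$ and $a\kappa\ge\min(L,b\omega)-a$. Choose $L$ large, then $a_0$ small, then $b$ large. Then $2a^2v$ exceeds any prescribed number below $1$, uniformly in $a\le a_0$. Lemma~5 gives (i).

(ii) List the atoms of $Z$ by decreasing mass, keeping each pair $\pm z$ adjacent. If the list is finite, pad it with pairs of mass zero. Let $t_k$ be one minus the mass of the first $k$ entries.

If these entries form a symmetric set, $Z$ can lie in it only if one of the $b$ bonds does. Hence $t_k\ge(1-ka/b)^b=e^{-ka}-o(1)$ for fixed $k$. Otherwise $k$ splits a pair, and
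\begin{equation}
t_k=\tfrac12(t_{k-1}+t_{k+1})\ge e^{-ka}\cosh a-o(1).
\end{equation}
For every $i$, exactly one of $2i-1$ and $2i$ splits a pair, wherever a possible atom at zero is placed.

The atomic part of the law is a mixture of uniform laws on initial segments of the list, of size $\kappa$. The nonatomic part is a mixture of uniform laws on sets of any prescribed size, and we assign it $\kappa=\infty$. Then $t_k=\E(1-k/\kappa)_+$.

For $H=2h+1$, the identity $\sum_{k<\kappa}k(1-k/\kappa)=(\kappa^2-1)/6$ implies
\begin{equation}
v:=\frac{\E\min(\kappa,H)^2-1}{12}\ge\sum_{k=1}^h\frac k2\,t_k .
\end{equation}
Put $f_k=ke^{-ka}/2$, and note that $f_{2i-1}\ge e^af_{2i}/2$. Take $h$ large in terms of $a_0$ and $\delta$, and then $b$ large. Up to an arbitrarily small error, $v$ is at least
\begin{align}
&\sum_{k\ge1}f_k+(\cosh a-1)\sum_{i\ge1}\min(f_{2i-1},f_{2i})\nonumber\\
&\quad\ge\frac1{4(\cosh a-1)}+\frac{\min(1,e^a/2)}{4(\cosh a+1)}.\label{v}
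\end{align}
The first term is at least $1/(2a^2)-1/24$, since $\sinh^{-2}x\ge x^{-2}-1/3$. The second is at least $1/24$ for $a\le2$. Their sum is therefore at least $1/(2a^2)$. For $a\ge\log2$, it equals $\cosh a/(2\sinh^2a)$. Lemma~5, with $H$ fixed, gives both assertions.
\end{proof}

Now choose $\delta$ with $\rho=(1+\delta)/\sqrt{1+\eps}<1$. By Eq.~\eqref{start}, $bQ_0(X_1^0)<\sqrt2$. Repeated use of Lemma~6(ii) gives $bQ_0(X_N^0)<a_0$ for some $N$. Since $Q_\ell\downarrow Q_0$ as $\ell\downarrow0$, there is $\ell_0>0$ with $bQ_{\ell_0}(X_N^0)<a_0$.

The function $G_0$ is $1$-Lipschitz in the maximum norm, and $|G-G_0|\le\frac12\log b$. Hence $j$ steps with $G$ and $j$ steps with $G_0$, applied to the same inputs, differ by at most a constant $e_j$. This constant depends only on $j,s,b$ and may be taken increasing in $j$. In particular, $bQ_\ell(X_N)<a_0$ for $\ell=\beta\ell_0-2e_N$ whenever this is positive.

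Fix $k$ with $\rho^k\le1/6$. Suppose that $bQ_\ell(X_n)<a\le a_0$ and $\ell\ge4e_k$. Lemma~6(i), the comparison above and $Q_{3\ell}\le3Q_\ell$ give
\begin{equation}
bQ_{2\ell}(X_{n+k})<a/2,\quad bQ_{\ell/2}(X_{n+j})<a\ \ (j\le k).\nonumber
\end{equation}
For $\beta\ell_0\ge2e_N+4e_k$, this can be iterated from $n=N$ with $\ell=\beta\ell_0-2e_N$. We obtain
\begin{equation}
\Pr[|X_{N+ik+j}|\le2^i\ell/5]\le2^{-i}\quad(i\ge0,\ 0\le j<k).\nonumber
\end{equation}
Theorem~2 follows, with any $0<\theta<\log2/(k\log b)$.

\paragraph*{Proof of Theorem 3---}
The derivative of the function in Eq.~\eqref{l0} has the sign of $a(\cosh2a+3)-2\sinh2a$. The Taylor series of this expression has a negative cubic term followed by positive terms only. It therefore has a single positive zero $a_*$, and evaluating its sign gives $1.6<a_*<1.61$. By the definition of $\lambda_0$,
\begin{equation}
\Phi_\lambda(a)\ge a\sqrt{\lambda_0/\lambda},\label{phi}
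\end{equation}
with equality at $a=a_*$.

For part (b), Eq.~\eqref{start} gives $bQ_0(X_1^0)\le\sqrt{2/(\pi\lambda_0)}\simeq1.53<a_*$. Choose $\delta$ with $(1+\delta)^2\lambda_0\le\lambda_0+\eps$. Lemma~6(ii) then shows that $bQ_0(X_n^0)\le a_*$ for every $n\ge1$. Finally, $|\tanh X_n|\to1$ as $\beta\to\infty$ whenever $X_n^0\ne0$.

For part (a), let $\xi_n=X_n^0/2$ and $\zeta_n=Z_n^0/2$, which are integers for $n\ge1$. Put $\mu_n^2=\E\xi_n^2/b^2$, so that $\mu_1=\sqrt\lambda/2$. We first show that $\mu_n\to0$.

Apply the even case of Lemma~1 with $x\uparrow j$. For $b\ge5$ and integers $j\ge1$,
\begin{equation}
\Pr[|\zeta_n|\ge j]\le\Big(1+\frac j{5b\mu_n}\Big)^{-b}\le\Big(\frac{25\mu_n}j\Big)^5.\label{zt}
\end{equation}
Thus $\mu_{n+1}^2=\lambda\E\zeta_n^2\le C\mu_n^5$ with an absolute $C$. Hence there is an absolute $\mu_*>0$ such that $\mu_n\to0$ as soon as one $\mu_n\le\mu_*$.

Suppose that this never happens along a sequence of lattices with $b\to\infty$. After passing to a subsequence, $s/b^2$ converges to some $\lambda\in[4\mu_*^2,\lambda_0-\eps]$. Put $a_1=\sqrt{2/(\pi\lambda)}$ and $a_{n+1}=\Phi_\lambda(a_n)$. We claim that, for all fixed $n\ge1$ and $j\in\mathbb Z$,
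\begin{equation}
b\Pr[\xi_n=j]\to a_n,\qquad\mu_n\to(\sqrt{2\pi}\,a_n)^{-1}.
\end{equation}

For $n=1$ this follows from Stirling's formula. If it holds for $n$, then $\Pr[|\zeta_n|\ge j]\to e^{-(2j-1)a_n}$ for $j\ge1$. By Eq.~\eqref{zt}, the fourth moments stay bounded and
\begin{equation}
\E\zeta_n^2\to\sum_{j\ge1}(2j-1)e^{-(2j-1)a_n}=\frac{\cosh a_n}{2\sinh^2a_n}.
\end{equation}
The limiting law charges both $0$ and $1$. The characteristic function of $\zeta_n$ is therefore bounded in modulus by $e^{-cu^2}$ on $[-\pi,\pi]$, uniformly in large $b$. Fourier inversion and dominated convergence give $\Pr[\xi_{n+1}=j]\sim(2\pi s\E\zeta_n^2)^{-1/2}$. This proves the claim for $n+1$.

Equation~\eqref{phi} forces $a_n\to\infty$, which contradicts $\mu_n>\mu_*$. Hence $\mu_n\to0$ for all large $b$, and $\Pr[Z_n^0\ne0]\to0$ by Eq.~\eqref{zt}.

It remains to treat the entropic correlation that can survive when $\Delta E_n=0$. For each realization, $e^{2X_n}$ is a ratio of finite sums of exponentials in $\beta$. Thus $\hat X_n=\lim_{\beta\to\infty}X_n$ exists in $[-\infty,\infty]$, and it is infinite exactly when $X_n^0\ne0$. The same holds for $\hat Z_n=\lim_{\beta\to\infty}Z_n$ and $Z_n^0$.

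These limits satisfy Eq.~\eqref{pn}, and they satisfy Eq.~\eqref{rg} in the wider sense allowed in the Preliminaries. Since $\lambda_0<0.9/\pi$, the proof of Theorem~1 applies and gives $\E|\tanh\hat X_n|\le Ce^{-cr_n}$. This quantity bounds both $\lim_{\beta\to\infty}g_n$ and $\Pr[\Delta E_n\ne0]$, which proves Theorem~3.

\end{document}
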